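# Products of random matrices: exact integrable rank, exact order of the gap equation, and Painlevé III

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangazeev and Forrester showed that the singular value kernel of a product of $M$ Ginibre matrices is integrable with $M+1$ terms, and derived a Hamiltonian system for its gap probabilities. We find the exact number of terms for every multiplicative Pólya ensemble. We replace their system, which has $4M+4$ unknowns for the gap $(0,s)$, by an explicit polynomial system with $2M$ unknowns that also covers truncated unitary and inverse factors. For Ginibre products we prove that $2M$ is optimal for the generating function. For the gap probability itself the order drops. In particular, the smallest singular value of a product of two square Ginibre matrices is governed by Painlevé III. As a corollary we prove a third-order equation conjectured by Witte and Forrester.

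## 1. Introduction

### 1.1 Previous results

The squared singular values of a product of $M$ complex Ginibre matrices form a determinantal process [AIK]. Its hard edge kernel is integrable [KZ]. Strahov [St] extended the Tracy–Widom method [TW] to this kernel.

Mangazeev and Forrester [MF, Theorem 3.1] proved that the finite kernel is also integrable, with $M+1$ terms given by a bilinear operator independent of the size $n$. They derived a Hamiltonian system with $4M+4$ unknowns for the gap $(0,s)$.

For $M=2$ these systems were reduced to a fourth-order equation in [WF, MF]. At the hard edge with $(\nu_1,\nu_2)=(-\frac12,0)$, Witte and Forrester [WF] found evidence that $\eta=s\frac{d}{ds}\log\mathbb P(\text{no point in }(0,s))$ satisfies
$$-12s^2\eta'\eta'''+9s^2\eta''^2-12s\eta'\eta''+\tfrac34\eta'\big[\eta'(-48s\eta'+16\eta+1)+4\big]-9=0. \tag{1}$$
I know of no earlier proof. The paper [MF] also asks whether the order can be lowered for other parameters, whether four-dimensional Painlevé systems are involved, and whether there is a Toda-type recurrence. All three questions are answered below.

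Two later results are related.

- Wolfs [Wo] classified the Pólya ensembles that are multiple orthogonal polynomial ensembles at all sizes up to $n$. Together with [DK], this gives an integrable form for products of Laguerre and Jacobi matrices. The new content of Theorem 1 is the exact rank, the converse at a single $n$, and the explicit operator.
- Gavrylenko, Iorgov and Lisovyy [GIL] gave Fredholm determinant representations of tau functions of the Fuji–Suzuki–Tsuda system [FS, Ts]. Theorem 2 shows that this system and its confluences govern matrix products.

### 1.2 Setting

Write $\delta=x\frac{d}{dx}$, $\vartheta=-\delta-1$ and $\pi_n(z)=z(z-1)\cdots(z-n+1)$. For $n\ge2$, the *Pólya ensemble* with weight $\omega\ge0$ has density proportional to
$$\prod_{i<j}(x_j-x_i)\,\det[\delta^{j-1}\omega(x_i)]_{i,j=1}^n$$
on $(0,\infty)^n$. Put $W(z)=\int_0^\infty x^z\omega\,dx$. We assume that $\int_0^\infty x^z\vartheta^j\omega\,dx=z^jW(z)$ for $0\le j<n$, with absolute convergence on an open strip containing $0\le\operatorname{Re}z\le n-1$.

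By biorthogonality, the correlation kernel is
$$\mathcal K_n(x,y)=\sum_{j=0}^{n-1}c_jx^j\,\frac{\pi_n(z)}{z-j}\Big|_{z=\vartheta}\omega(y),\qquad c_j=\frac1{\pi_n'(j)W(j)}. \tag{2}$$

Let $\rho(z)=W(z+1)/W(z)$. If $\rho=A/B$ with coprime polynomials, put $\deg\rho=\max(\deg A,\deg B)$. Otherwise put $\deg\rho=\infty$.

Multiplying independent bi-unitarily invariant matrices from Pólya ensembles multiplies the functions $\rho$ [KK]. The standard factors are as follows.

- A Ginibre factor has $\rho=z+1+\nu$.
- A truncated unitary factor has $\rho=(z+1+\nu)/(z+1+\nu+\mu)$, with $\mu\ge n$.
- Inverting a factor replaces $\rho(z)$ by $1/\rho(n-2-z)$.

### 1.3 Results

**Theorem 1 (exact rank).** *The least $r$ for which $(x-y)\mathcal K_n(x,y)=\sum_{i=1}^rf_i(x)g_i(y)$ is*
$$r=1+\min(n,\deg\rho).$$
*If $\rho=A/B$ and $B(-1)\ne0$, put $\mathcal A(u)=uA(u-1)$ and $\mathcal B(u)=B(u-1)$. Then*
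$$(x-y)\mathcal K_n=\Big\{x\,\mathcal B(\delta_x)\mathcal B(-\delta_y)-\frac{\mathcal A(\delta_x)\mathcal B(-\delta_y)-\mathcal B(\delta_x)\mathcal A(-\delta_y)}{\delta_x+\delta_y}\Big\}\mathsf p_n(x)\mathsf q_n(y). \tag{3}$$
*Here $\mathsf p_n=\sum_jc_jx^j/B(j-1)$ and $\mathsf q_n=\pi_{n-1}(\vartheta)\omega^\flat$, where $\omega^\flat$ has Mellin transform $W/B$. Derivatives in $y$ are distributional where $\omega$ is not smooth.*

For Ginibre products, $B=1$ and $\mathsf p_{n+1}(x)\mathsf q_{n+1}(y)=\mathcal K_{n+1}-\mathcal K_n$. So (3) at size $n+1$ gives [MF, Theorem 3.1].

For $0<s_1<\dots<s_m$ and $\lambda_l\in\mathbb C$, put
$$h=\sum_{l=1}^m\lambda_l\mathbf 1_{(0,s_l)},\qquad \tau=\mathbb E\prod_{j=1}^n(1-h(x_j)),\qquad \delta_l=s_l\partial_{s_l}.$$
This includes the gap probability of any bounded finite union of intervals. We assume:

**(H)** $\rho=A/B$ with $M:=\deg A\ge\deg B$ and $A(n-1)\neq0$. The weight is smooth on $(0,b)$ for some $b>s_m$. For some $\beta>0$, $\delta^j\omega=O(x^{\beta-1})$ at $0$ for every $j$.

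This holds for every product of the factors above with at least as many Ginibre as inverse Ginibre factors. One takes $b=\infty$ if there is a Ginibre factor, and $b=1$ otherwise.

Put $d=M+1$ and write
$$\rho(z)=\kappa\prod_{i=1}^M\frac{z+a_i}{1-\varepsilon_i(z+a_i)},\qquad a_d=1,\quad\varepsilon_d=\frac1n,\quad c=-\frac n\kappa .$$
Let $S(x)$ be the $d\times d$ matrix whose only nonzero entries are $S_{i,i-1}=1$ and $S_{1,d}=cx$. Let $E=\operatorname{diag}(\varepsilon_i)$ and $G=S(1+ES)^{-1}$.

For columns $u^l\in\mathbb C^d$ and rows $v^l\in\mathbb C^d$, put $N_i=\sum_lu_i^lv_i^l$ and $N=\operatorname{diag}(N_i)$. Define
$$H_l=v^lG(s_l)(1+EN)u^l-\sum_ia_iu_i^lv_i^l+\sum_{k=1}^m\sum_{j<i}u_j^lv_j^ku_i^kv_i^l-\sum_{k\ne l}\frac{s_l\,(v^lu^k)(v^ku^l)}{s_l-s_k}. \tag{4}$$

**Theorem 2 (reduced Hamiltonian system).** *Under (H) there are functions $u^l(s)$, $v^l(s)$ with $v^lu^l=0$ such that*
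$$\delta_l\log\tau=-H_l,\qquad\delta_lu_i^k=\frac{\partial H_l}{\partial v_i^k},\qquad\delta_lv_i^k=-\frac{\partial H_l}{\partial u_i^k}. \tag{5}$$
*This holds wherever the $G(s_l)$ are defined and the finitely many Fredholm determinants of §3.2 are nonzero, in particular for all small $s_m$.*

*The $H_l$ Poisson commute. In the variables $q_i^l=u_i^l/u_d^l$ and $p_i^l=u_d^lv_i^l$ $(i\le M)$, (5) is a polynomial Hamiltonian system with $Mm$ degrees of freedom. If $\deg A=\deg B$, it is Tsuda's system $\mathcal H_{M+1,m}$. In general it is a limit of that system as some $\varepsilon_i\to0$.*

In particular, the auxiliary unknowns of [St, MF] are eliminated for all $M$ and $m$. For $M=2$ and $m=1$ we obtain the four-dimensional Fuji–Suzuki–Tsuda system and its confluences.

Now take $M\ge2$ Ginibre factors with parameters $\nu_j>-1$. Let $n\in\mathbb N\cup\{\infty\}$ and $\varepsilon=1/n$. Let $\tau(s)$ be the Fredholm determinant of $\lambda n^{-1}\mathcal K_n(x/n,y/n)$ on $(0,s)$, where $n=\infty$ means the hard edge limit. Thus $\lambda=1$ gives the gap probability.

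Put $\eta=s\tau'/\tau$. Let $\operatorname{ord}\eta$ be the least order of a nonzero polynomial relation among $s,\eta,\eta',\dots$. Equivalently, it is the transcendence degree of $\mathbb C(s)(\eta,\eta',\dots)$ over $\mathbb C(s)$.

**Theorem 3 (order of the gap equation).**

**(a)** *We have $\eta=-H$ along a solution of $sq_i'=\partial H/\partial p_i$, $sp_i'=-\partial H/\partial q_i$. Here $\Sigma=\sum_{i=1}^Mq_ip_i$ and*
$$H=-sp_1(1-\varepsilon\Sigma-\varepsilon q_M)+\sum_{i=2}^Mp_iq_{i-1}-q_M\Sigma-\sum_i\nu_iq_ip_i-\sum_{i\le j}q_ip_iq_jp_j. \tag{6}$$
*Hence $\eta$ satisfies an equation of order at most $2M$ that is independent of $\lambda$ and polynomial in $1/n$.*

**(b)** *Let all $\nu_j$ be integers. For all but countably many $\lambda$, $\operatorname{ord}\eta=2M$ at $n=\infty$. For these $\lambda$, equations of order less than $2M$ and bounded degree cannot hold for infinitely many finite $n$.*

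**(c)** *If $\lambda=1$ and some $\nu_j=0$, then for every $n$ the system reduces to $M-1$ degrees of freedom, and $\operatorname{ord}\eta\le2M-2$. For $M=2$ and $(\nu_1,\nu_2)=(\nu,0)$, we obtain the Painlevé III sigma form*
$$(s\eta'')^2=(1+\nu\eta')^2+4\eta'\Big(\eta'-\frac1n\Big)(\eta-s\eta'). \tag{7}$$

**(d)** *If $\lambda=1$, $n=\infty$ and some $\nu_j$ is an integer, then $\operatorname{ord}\eta\le2M-1$.*

So for two Ginibre matrices at the hard edge, the fourth order is optimal for the generating function. The gap probability always satisfies an equation of order at most three, and one of order two if some $\nu_j=0$. We do not claim that the bounds in (c) and (d) are attained.

**Corollary 4.** *The Witte–Forrester equation (1) holds.*

The Toda-type recurrence is Proposition 7 in §5.

The proofs combine the endpoint calculus of [TW] with a closed chain of Darboux transformations. The idea of obtaining Painlevé equations from closed dressing chains is taken from Veselov and Shabat [VS].

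## 2. Proof of Theorem 1

The definition of $c_j$ gives
$$(j+1)\rho(j)c_{j+1}=(j+1-n)c_j\qquad(0\le j\le n-2). \tag{8}$$
Use (2), together with $\pi_n(z)=(z-n+1)\pi_{n-1}(z)$ and $\pi_n(z+1)=(z+1)\pi_{n-1}(z)$. This gives
$$\int_0^\infty y^z(x-y)\mathcal K_n\,dy=\pi_{n-1}(z)W(z)\sum_jc_jx^j\Big[x\frac{z-n+1}{z-j}-\frac{(z+1)\rho(z)}{z+1-j}\Big].$$
Write $\frac{z-n+1}{z-j}=1+\frac{j+1-n}{z-j}$ and apply (8). The right side becomes
$$\pi_{n-1}(z)W(z)\sum_{j=0}^{n-1}c_jx^j\Big[x-\frac{(z+1)\rho(z)-j\rho(j-1)}{z+1-j}\Big], \tag{9}$$
where $j\rho(j-1)$ means $0$ for $j=0$.

The Mellin transform is injective, so $r$ is the dimension of the span of the coefficients of $x^0,\dots,x^n$ in (9). The fraction in (9) equals $\rho(z)+j\frac{\rho(z)-\rho(j-1)}{z-j+1}$. Hence $r$ is the dimension of the span of the $n+1$ functions
$$1,\qquad\rho(z),\qquad\frac{\rho(z)-\rho(j)}{z-j}\quad(0\le j\le n-2).$$

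A linear relation among them with coefficients $\alpha,\beta,\gamma_j$ says that $\mathfrak b\rho=\mathfrak a$, where
$$\frac{\mathfrak b}{\pi_{n-1}}=\beta+\sum_j\frac{\gamma_j}{z-j},\qquad\frac{\mathfrak a}{\pi_{n-1}}=-\alpha+\sum_j\frac{\gamma_j\rho(j)}{z-j}.$$
Conversely, let $\mathfrak a,\mathfrak b$ be polynomials of degree less than $n$ with $\mathfrak b\rho=\mathfrak a$. Then $\mathfrak a(j)=\rho(j)\mathfrak b(j)$, so by partial fractions the pair arises from exactly one relation. Such pairs form a space of dimension $\max(0,n-\deg\rho)$. This gives the value of $r$.

If $\rho=A/B$, choose polynomials $X,Y$ with $XB+YA=1$, and put $\omega^\flat=X(\vartheta)\omega+Y(\vartheta)(x\omega)$. Its Mellin transform is $W/B$, so
$$B(\vartheta)\omega^\flat=\omega,\qquad A(\vartheta)\omega^\flat=x\omega. \tag{10}$$
Since $0<\rho(j)<\infty$, neither $A$ nor $B$ vanishes at $0,\dots,n-2$. Finally, $\delta_x$ multiplies $x^j$ by $j$, and $-\delta_y$ multiplies Mellin transforms by $z+1$. So (9) is the Mellin transform of the right side of (3). ∎

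## 3. Proof of Theorem 2

### 3.1 One Darboux step

A *pair* $(f,g)$ consists of smooth functions on $(0,b)$ such that $\delta^jf=O(x^\alpha)$ and $\delta^jg=O(x^\beta)$ at $0$ for all $j$, where $\alpha+\beta>0$. Its kernel is
$$K(x,y)=\int_0^1f(tx)g(ty)\frac{dt}t .$$
This is the unique solution of $(\delta_x+\delta_y)K=f\otimes g$ such that $K(tx,ty)\to0$ as $t\to0$.

Kernels now act with respect to $dy/y$. Since $K=O(x^\alpha y^\beta)$, classical Fredholm theory applies to $Kh$ on continuous functions that are $O(x^\alpha)$. It also applies to $K^Th$ on those that are $O(x^\beta)$. Let $\tau=\det(1-Kh)$. When $\tau\ne0$, put
$$\hat\xi=(1-Kh)^{-1}\xi,\quad\check\zeta=(1-K^Th)^{-1}\zeta,\quad R=(1-Kh)^{-1}K,\quad Q=\hat f,\quad P=\check g .$$

As $s_m\to0$ the operator norms tend to $0$. Hence, uniformly for $x\le s_m$,
$$\tau\to1,\qquad\hat\xi=\xi+o(x^\alpha),\qquad\check\zeta=\zeta+o(x^\beta). \tag{11}$$
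The standard endpoint formulas [TW] read
$$\delta_l\log\tau=-\lambda_lR(s_l,s_l),\quad\delta_l\hat\xi(x)=\lambda_lR(x,s_l)\hat\xi(s_l),\quad\delta_l\check\zeta(y)=\lambda_l\check\zeta(s_l)R(s_l,y). \tag{12}$$

Write
$$\langle\xi,\zeta\rangle=\int\xi\zeta h\,\frac{dx}x,\qquad[\xi,\zeta]=\sum_l\lambda_l\xi(s_l)\zeta(s_l),\qquad\mathcal D=\delta_x+\sum_l\delta_l .$$
In the equation $\hat\xi=\xi+Kh\hat\xi$, scale $x$, all $s_l$ and the integration variable by $e^t$. Differentiate at $t=0$ and use $(\delta_x+\delta_y)K=f\otimes g$. Doing the same for $K^T$, we get
$$\mathcal D\hat\xi=\widehat{\delta\xi}+\langle g,\hat\xi\rangle Q,\qquad\mathcal D\check\zeta=(\delta\zeta)^\vee+\langle f,\check\zeta\rangle P. \tag{13}$$

If $(\tilde f,g)$ is a pair, put $f=(\delta+a)\tilde f$ and $\tilde g=(a-\delta)g$. We call this a *step with parameter $a$* from $(f,g)$ to $(\tilde f,\tilde g)$. Objects with a tilde belong to the second pair.

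**Lemma 5.** *For such a step, if $\tau\tilde\tau\ne0$, then*
$$R=\tilde R+\tilde Q\otimes P,\qquad\mathcal D\tilde Q=Q-(a+[\tilde Q,P])\tilde Q,\qquad\mathcal DP=(a+[\tilde Q,P])P-\tilde P .$$

*Proof.* We have $(\delta_x+\delta_y)(\tilde f\otimes g)=f\otimes g-\tilde f\otimes\tilde g$, so $K=\tilde K+\tilde f\otimes g$. The first claim follows from the resolvent identity
$$R-\tilde R=(1-\tilde Kh)^{-1}(K-\tilde K)(1-hK)^{-1}.$$

Put $\theta=\tau/\tilde\tau$. The formulas for a rank-one perturbation give
$$(1-Kh)^{-1}\tilde f=\tilde Q/\theta,\qquad(1-\tilde K^Th)^{-1}g=\theta P,\qquad\langle g,\tilde Q\rangle=\langle\tilde f,\theta P\rangle=1-\theta .$$
Apply (13) to $\tilde f$ with the kernel $K$, and to $g$ with the kernel $\tilde K$:
$$\mathcal D(\tilde Q/\theta)=(Q-a\tilde Q)/\theta,\qquad\mathcal D(\theta P)=\theta(aP-\tilde P).$$
By (12) and the first claim, $\mathcal D\log\theta=-[\tilde Q,P]$. The other two claims follow. ∎

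### 3.2 Closed chains

Put $A_i(z)=z+a_i$ and $B_i=1-\varepsilon_iA_i$. A *closed chain* consists of pairs $(\varphi_i,\psi_i)$ for $1\le i\le d$ and $(f_i,g_i)$ for $0\le i\le d$ such that
$$\begin{gathered}f_{i-1}=A_i(\delta)\varphi_i,\quad f_i=B_i(\delta)\varphi_i,\quad g_{i-1}=B_i(-\delta)\psi_i,\quad g_i=A_i(-\delta)\psi_i,\\ f_0=cxf_d,\qquad g_d=cxg_0 .\end{gathered} \tag{14}$$

**Proposition 6.** *For any closed chain, the determinant of $(f_0,g_0)$ satisfies (5), with $v^lu^l=0$.*

*Proof.* Let $Q_i,P_i,R_i$ belong to $(f_i,g_i)$. Let $U_i,P_i^*,R_i^*$ be the same three objects for the intermediate pair $(\varphi_i,(a_i-\delta)g_{i-1})$. We assume that the determinants of all these pairs are nonzero. Define
$$V_i=P_{i-1}+\varepsilon_iP_i,\qquad u_i^l=U_i(s_l),\qquad v_i^l=\lambda_lV_i(s_l).$$

*Step 1: local equations.* The intermediate pair is reached from $(f_{i-1},g_{i-1})$ by a step with parameter $a_i$. If $\varepsilon_i\ne0$, it is also reached from $(-f_i/\varepsilon_i,-\varepsilon_ig_i)$ by a step with parameter $a_i-1/\varepsilon_i$. If $\varepsilon_i=0$, it equals $(f_i,g_i)$.

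Apply Lemma 5 to both steps and subtract corresponding identities. With
$$\mu_i=a_i+[U_i,P_{i-1}]=a_i+N_i-\varepsilon_i[U_i,P_i],$$
we obtain
$$R_i^*=R_{i-1}-U_i\otimes P_{i-1}=R_i+\varepsilon_iU_i\otimes P_i,\qquad R_{i-1}-R_i=U_i\otimes V_i, \tag{15}$$
$$Q_i+\varepsilon_iQ_{i-1}=(1+\varepsilon_iN_i)U_i, \tag{16}$$
$$\mathcal DU_i=Q_{i-1}-\mu_iU_i,\qquad\mathcal DV_i=\mu_iV_i-(1+\varepsilon_iN_i)P_i. \tag{17}$$
For $\varepsilon_i=0$ these are Lemma 5 itself.

*Step 2: closing the chain.* The last line of (14) gives $K_d=(y/x)K_0$. Hence $R_d=(y/x)R_0$, $Q_0=cxQ_d$ and $P_d=cxP_0$.

Regard $U$ as a column and $V$ as a row. Summing (15) over $i$ gives
$$R_0(x,y)=\frac{x}{x-y}V(y)U(x),\qquad V(x)U(x)=0. \tag{18}$$
Solving (16) for the $Q_i$, and the definition of $V$ for the $P_i$, gives
$$Q_{i-1}=\big(G(1+EN)U\big)_i,\qquad P_i=(VG)_i. \tag{19}$$

*Step 3: the tau function.* By (12),
$$\delta_xU_i=\mathcal DU_i-\sum_k\lambda_kR_i^*(x,s_k)u_i^k .$$
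Insert (17), (18) and $R_i^*=R_0-\sum_{j<i}U_j\otimes V_j-U_i\otimes P_{i-1}$. The terms containing $[U_i,P_{i-1}]$ cancel, leaving
$$\delta_xU_i=\big(G(1+EN)U\big)_i-a_iU_i+\sum_k\sum_{j<i}u_i^kv_j^kU_j-\sum_k\frac{x}{x-s_k}u_i^k\,(v^kU).$$
Multiply by $v_i^l$ and sum over $i$. The pole term with $k=l$ vanishes because $v^lu^l=0$. At $x=s_l$ the right side is $H_l$, and by (18) the left side is $\lambda_lR_0(s_l,s_l)$. So $\delta_l\log\tau=-H_l$.

*Step 4: the equations with $k\ne l$.* By (12), (15), (18) and (19),
$$\delta_lu_i^k=u_i^l\Big[\frac{s_k}{s_k-s_l}v^lu^k-\sum_{j\le i}v_j^lu_j^k+\varepsilon_i(v^lG(s_l))_iu_i^k\Big],$$
$$\delta_lv_i^k=v_i^l\Big[\frac{s_l}{s_l-s_k}v^ku^l-\sum_{j<i}v_j^ku_j^l\Big]-\varepsilon_i(v^lG(s_l))_iu_i^lv_i^k .$$
These equal $\partial H_l/\partial v_i^k$ and $-\partial H_l/\partial u_i^k$. For the first, use $\sum_{j\le i}v_j^lu_j^k=v^lu^k-\sum_{j>i}v_j^lu_j^k$.

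*Step 5: the equations with $k=l$.* Put $T=\sum_lu^lv^l$ and $C_l=v^lu^l$. Summed over $l$, the last two terms of (4) give $\frac12(\operatorname{tr}T^2-\sum N_i^2)$ and $-\frac12(\operatorname{tr}T^2-\sum C_l^2)$. Therefore
$$\sum_lH_l=\sum_lv^lG(s_l)(1+EN)u^l-\sum_i\big(a_iN_i+\tfrac12N_i^2\big)+\tfrac12\sum_lC_l^2 .$$
By (19), when all $C_l=0$, Hamilton's equations for this function and the derivation $\sum_l\delta_l$ are exactly (17) at $x=s_k$. Subtracting the equations of Step 4 gives the case $k=l$. ∎

### 3.3 The chain of a Pólya ensemble

Normalize $A=\kappa\prod_{i\le M}A_i$ and $B=\prod_{i\le M}B_i$. Put $w=x\omega$ and $w^\flat=x\omega^\flat$. By (10), $B(-\delta)w^\flat=w$ and $A(-\delta)w^\flat=xw$.

For $1\le i\le M$ define
$$\varphi_i=\sum_{k=0}^{n-1}c_kx^k\frac{\prod_{j<i}B_j(k)}{\prod_{j\le i}A_j(k)},\qquad\psi_i=-\Big(\pi_n\prod_{j<i}A_j\prod_{i<j\le M}B_j\Big)(-\delta)\,w^\flat .$$
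These are pairs with exponents $(0,\beta)$. They satisfy the first line of (14) for $i\le M$, with
$$f_0=\sum_kc_kx^k,\quad g_0=-\pi_n(-\delta)w,\quad f_M=\kappa\sum_kc_k\frac{B(k)}{A(k)}x^k,\quad g_M=-\frac1\kappa\pi_n(-\delta)(xw).$$
By (2), $(\delta_x+\delta_y)(y\mathcal K_n)=f_0\otimes g_0$. Hence $K_0=y\mathcal K_n$, and its determinant is the $\tau$ of Theorem 2.

To close the chain, set
$$\varphi_d=\frac{f_M}n+\frac{f_0}{cx},\qquad\psi_d=\frac n\kappa\pi_{n-1}(-\delta)(xw).$$
This is a pair with exponents $(-1,1+\beta)$. Comparing coefficients using (8) gives $A_d(\delta)\varphi_d=f_M$, and hence $B_d(\delta)\varphi_d=f_0/(cx)$. The two identities for $\pi_n$ used in §2 give $B_d(-\delta)\psi_d=g_M$ and $A_d(-\delta)\psi_d=cxg_0$. So Proposition 6 proves (5).

By (11), $u_d^l\ne0$ for small $s_m$. The Hamiltonians are invariant under $(u^l,v^l)\mapsto(tu^l,v^l/t)$, and
$$v^l\,du^l=\sum_{i\le M}p_i^l\,dq_i^l+C_l\,d\log u_d^l .$$
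So $(q,p)$ obey Hamilton's equations, with $H_l$ evaluated at $u^l=(q^l,1)$ and $v^l=(p^l,-\sum_iq_i^lp_i^l)$.

### 3.4 Tsuda's system and commutativity

Suppose that all $\varepsilon_i\ne0$, and put $\gamma_i=\prod_{j\le i}(-\varepsilon_j)$. Take $u_i^l/\gamma_{i-1}$ and $\gamma_{i-1}v_i^l$ as new canonical variables, again called $u_i^l$ and $v_i^l$. Set
$$s_0=1/(c\gamma_d),\qquad u_i^0=1,\qquad v_i^0=-1/\varepsilon_i-N_i .$$

For $\bar Q_i=Q_i(s_l)/\gamma_i$, the linear system (16) reads $\bar Q_i-\bar Q_{i-1}=v_i^0u_i^l$, with $\bar Q_0=(s_l/s_0)\bar Q_d$. Its solution is
$$\bar Q_{i-1}=\sum_{j<i}v_j^0u_j^l-\frac{s_l}{s_l-s_0}v^0u^l .$$
The first term of (4) is $\sum_iv_i^l\bar Q_{i-1}$. Thus
$$H_l=-\sum_ia_iu_i^lv_i^l+\sum_{k=0}^m\sum_{j<i}u_j^lv_j^ku_i^kv_i^l-\sum_{0\le k\le m,\ k\ne l}\frac{s_l\,(v^lu^k)(v^ku^l)}{s_l-s_k}.$$
This is Tsuda's system [Ts, (1.1)], with
$$x_l=s_0/s_l,\qquad(q,p)=(u,-v),\qquad e_{i-1}=a_i+\text{const},\qquad\kappa_{i-1}=1/\varepsilon_i,\qquad\theta_1=\dots=\theta_m=0 .$$
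Tsuda normalizes the first component of $u^l$ instead of the last.

For commutativity, put
$$t_{lk}=\sum_{j<i}u_j^lv_i^lu_i^kv_j^k+\tfrac12\sum_iu_i^lv_i^lu_i^kv_i^k-\frac{s_l\,(v^lu^k)(v^ku^l)}{s_l-s_k}.$$
Since $\sum_{k=0}^mu_i^kv_i^k=-1/\varepsilon_i$, we have
$$H_l=\sum_{0\le k\le m,\ k\ne l}t_{lk}-\sum_i\Big(a_i-\frac1{2\varepsilon_i}\Big)u_i^lv_i^l+\tfrac12C_l^2 .$$

Regard $(u^0,v^0)$ as free canonical variables. Up to the Casimir term $\frac12C_l^2$, these are then the trigonometric $\mathfrak{gl}_d$ Gaudin Hamiltonians with a diagonal twist. They Poisson commute by the classical Yang–Baxter equation [Ju], and they are invariant under the diagonal torus.

Our values of $u^0$ and $v^0$ give the symplectic reduction by that torus, so $\{H_k,H_l\}=0$. Since (4) is regular at $\varepsilon_i=0$, the general case follows by continuity. This proves Theorem 2. ∎

## 4. Proofs of Theorem 3 and Corollary 4

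### 4.1 The Ginibre chain and part (a)

Put $\gamma_n(z)=n^z\Gamma(n-z)/\Gamma(n)$ and $\gamma_\infty=1$. For $0<\beta<1+\min\nu_j$, define
$$f^\nu(x)=\sum_{0\le k<n}\frac{(-x)^k}{k!\,\gamma_n(k)\prod_j\Gamma(k+1+\nu_j)},$$
$$g^\nu(x)=\int_{\operatorname{Re}z=-\beta}\gamma_n(z)\frac{\prod_j\Gamma(z+1+\nu_j)}{\Gamma(-z)}x^{-z}\frac{dz}{2\pi i}.$$
For finite $n$, $f^\nu\otimes g^\nu$ is the $f_0\otimes g_0$ of §3.3 for the scaled weight, which has $W(z)=n^z\prod_j\Gamma(z+1+\nu_j)$. For $n=\infty$, the kernel of this pair is $y$ times the hard edge kernel of [KZ].

Let $e_j$ be the unit vectors. For $0\le i\le M$, let $(f_i,g_i)$ be the pair with parameters $\nu+e_1+\dots+e_i$. Put $(\varphi_i,\psi_i)=(f_i,g_{i-1})$ for $1\le i\le M$, and
$$\varphi_d=\varepsilon f_M-f_0/x,\qquad\psi_d=g_M-\varepsilon xg_0 .$$
The identities $\Gamma(z+1)=z\Gamma(z)$ and $\gamma_n(z)=(1-\varepsilon(z+1))\gamma_n(z+1)$ give (14), with
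$$a_i=\nu_i+1,\quad\varepsilon_i=0\quad(i\le M),\qquad a_d=1,\quad\varepsilon_d=\varepsilon,\quad c=-1 .$$

We have $\gamma_n\to1$ as $n\to\infty$. Also $|\gamma_n(z)|\le\gamma_n(-\beta)$ on the contour, and $0<1/\gamma_n(k)\le1$. Since $M\ge2$, the integral converges for $\operatorname{Re}x>0$.

Rescale $(0,s)$ to $(0,1)$. The Fredholm series then shows that $\tau$ is holomorphic in $(s,\lambda)$ on $\{\operatorname{Re}s>0\}\times\mathbb C$, and that it converges locally uniformly as $n\to\infty$. Likewise all endpoint values are meromorphic. So it suffices to prove identities for small $s>0$.

Apply Proposition 6 with $m=1$. Substituting $u=(q,1)$ and $v=(p,-\Sigma)$ in (4) gives (6).

Each of $\eta,\dots,\eta^{(2M)}$ is therefore a polynomial in the $2M$ variables $q,p$ over $\mathbb C(s,\varepsilon)$. These $2M+1$ polynomials are algebraically dependent. Clear denominators in the relation and remove any common factor in $\mathbb C[\varepsilon]$. The resulting relation is nontrivial for every $n$. ∎

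### 4.2 Part (b)

Let $n=\infty$. We first show that $\eta_1=\lim_{\lambda\to0}\eta/\lambda=-K_0(s,s)$ has order $2M$.

Let $L=S-\operatorname{diag}(a_i)$. Equations (17)–(19) with $h=0$ give
$$\delta\varphi=L\varphi,\qquad\delta\psi=-\psi L,\qquad\psi\varphi=0,\qquad\eta_1=-\psi L\varphi .$$
Let $\mathcal V$ be the solution space of the first system. The second has solution space $\mathcal V^*$. Let $\mathcal G$ be the differential Galois group over $\mathbb C(s)$.

*The group.* The system is equivalent to the equation $\delta\prod_j(\delta+\nu_j)f+sf=0$ for $f=-s\varphi_d$. The map $f\mapsto(\delta+\nu_j)f$ sends its solutions to solutions with $\nu_j$ lowered by one. This map is bijective, because $s^{-\nu_j}$ is not a solution.

For integer parameters, $\mathcal G$ is therefore the group of $\delta^df+sf=0$. By a theorem of Katz [Ka] (see also [FG]), this group is $SL_d$ for odd $d$ and $Sp_d$ for even $d$.

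*The orbit of $\varphi\otimes\psi$ has dimension $2M$.* The pairs of nonzero vectors in $\mathcal V\times\mathcal V^*$ with zero pairing form a variety of dimension $2d-1$. Since $d\ge3$, the group $SL_d$ acts transitively on it.

In the symplectic case, identify $\mathcal V^*$ with $\mathcal V$ equivariantly. The monodromy around $0$ belongs to $\mathcal G$ and fixes $\varphi$. It does not fix $\psi$: the integrand of $g^\nu$ has poles of order $M\ge2$, so $g^\nu$ contains logarithms. Hence $\varphi$ and $\psi$ are linearly independent. By Witt's theorem, $Sp_d$ is transitive on independent pairs with zero pairing.

In both cases the orbit of $(\varphi,\psi)$ has dimension $2d-1$. So the orbit of $\varphi\otimes\psi$ has dimension $2d-2=2M$.

*The orbit of $\eta_1$ has the same dimension.* Consider the equivariant linear map $\Lambda(\bar\varphi\otimes\bar\psi)=-\bar\psi L\bar\varphi$ on $\mathcal V\otimes\mathcal V^*$. We have
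$$\delta\Lambda(\bar\varphi\otimes\bar\psi)=s\bar\psi_1\bar\varphi_d .$$
The components $\bar\varphi_d$ and $\bar\psi_1$ determine $\bar\varphi$ and $\bar\psi$ by differentiation. So $\Lambda$ kills no tensor of rank one.

It follows that $\Lambda$ has finite fibres on the closed cone of tensors of rank at most one. Indeed, a fibre of positive dimension would be unbounded, and normalizing an unbounded sequence in it would produce a rank-one tensor in the kernel. Thus $\dim\mathcal G\eta_1=2M$.

By the Galois correspondence [PS, Chapter 1],
$$\operatorname{ord}\eta_1=\dim\mathcal G-\dim\operatorname{Stab}(\eta_1)=2M .$$

*Passing to $\lambda\neq0$.* Fix $k$. Take the Wronskian in $s$ of all monomials of degree at most $k$ in
$$s,\ \eta/\lambda,\ \dots,\ \eta^{(2M-1)}/\lambda .$$
It is a holomorphic function of $(s,\lambda)$ divided by a power of $\tau$. At $\lambda=0$ it is nonzero at some point $s_*$, because $\operatorname{ord}\eta_1=2M$. Its numerator at $s_*$ is thus a nonzero entire function of $\lambda$, and has countably many zeros.

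Take $\lambda\ne0$ outside the union of these zero sets over all $k$. Then none of the Wronskians vanishes identically. So $\operatorname{ord}\eta\ge2M$, and (a) gives equality.

Finally, suppose that equations of order less than $2M$ and degree at most $k$ held for infinitely many $n$. The corresponding Wronskians would vanish identically. By §4.1, so would their limit at $n=\infty$. This is a contradiction. ∎

### 4.3 Part (c) and Corollary 4

The kernel is symmetric in the $\nu_j$, so let $\nu_M=0$ and $\lambda=1$. Then $a_M=a_d=1$. With $\delta=s\,d/ds$, (17) gives
$$\delta u_d=u_M-(1+u_dP_M(s))u_d,\qquad\delta v_M=(1+u_Mv_M)v_M-P_M(s).$$
Hence $Z=1+u_dv_M=1+p_M$ satisfies
$$\delta Z=\big(u_Mv_M-u_dP_M(s)\big)Z. \tag{20}$$

Put $\Pi=\prod_j\Gamma(1+\nu_j)$. Near $0$ we have $\varphi_d\sim-1/(\Pi x)$. The rightmost pole of the integrand of $g_{M-1}$ to the left of its contour is the simple pole $z=-1$. Since $\gamma_n(-1)=1$, we get $g_{M-1}\sim\Pi x$. Also $f_M=O(1)$ and $g_M=O(x^{1+\beta})$.

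By (11), $Z\to0$ as $s\to0$, and the coefficient in (20) is $O(s^\beta)$. This coefficient is integrable against $ds/s$, so $Z\equiv0$. That is,
$$p_M\equiv-1. \tag{21}$$

On $p_M=-1$ the variable $q_M$ cancels from (6). With $\Sigma'=\sum_{i<M}q_ip_i$, what remains is
$$H^\flat=-sp_1(1-\varepsilon\Sigma')+\sum_{i=2}^{M-1}p_iq_{i-1}-q_{M-1}-\sum_{i<M}\nu_iq_ip_i-\sum_{i\le j<M}q_ip_iq_jp_j .$$
So $(q_i,p_i)_{i<M}$ obey Hamilton's equations for $H^\flat$, and $\eta=-H^\flat$. As in (a), $\operatorname{ord}\eta\le2M-2$.

Now let $M=2$. Drop the index $1$, and put $N=qp$ and $y=p(1-\varepsilon N)$. Then $\eta=sy+q+\nu N+N^2$, and Hamilton's equations give
$$\eta'=y,\qquad\delta p=1+(\nu+2N)p-\varepsilon sp^2,\qquad\delta N=q-sy .$$
Consequently
$$\delta y=1+\nu y+2N(y-\varepsilon),\qquad y(\eta-sy)=N(1+\nu y)+N^2(y-\varepsilon).$$
Squaring the first identity and inserting the second gives (7).

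Differentiating $\delta\log p=1/p+\nu+2N-\varepsilon sp$ gives
$$\delta^2\log p=\varepsilon^2s^2p^2-\big(2+\varepsilon(1+\nu)\big)sp-\frac\nu p-\frac1{p^2}. \tag{22}$$
This is the equation Painlevé III′ for $sp$.

When $\varepsilon=0$ we have $p=y=\eta'$. Then (22) and (7) say that the following two expressions vanish:
$$E_1=y\,\delta^2y-(\delta y)^2+2sy^3+\nu y+1,\qquad E_2=(\delta y)^2-(1+\nu y)^2-4y^2(\eta-sy).$$
For $\nu=-\frac12$, the left side of (1) equals $-12E_1-3E_2$. This proves Corollary 4. ∎

*Remark.* There is an independent check at finite $n$. A square complex Wishart matrix with covariance $C$ exceeds $tI$ with probability $e^{-t\operatorname{tr}C^{-1}}$. Conditioning on one factor therefore turns $\tau$ into the Laplace transform of $\sum_j1/x_j$ in the Laguerre ensemble. Chen and Its [CI] derived Painlevé III for that transform, and their equation agrees with (7).

### 4.4 Part (d)

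Let $n=\infty$ and $\lambda=1$, and evaluate all $Q_i,P_i$ at $s$. Consecutive pairs $(f_i,g_i)$ are now related by single steps.

Let $\mathbb F_\nu=\mathbb C(s,q,p)$. This differential field contains $\eta$, and it is generated over $\mathbb C(s)$ by the products $Q_iP_j$. If $\nu_M=0$, its transcendence degree is at most $2M-1$ by (21). It therefore suffices to prove two facts: $\mathbb F_\nu$ is unchanged by permuting $\nu$, and it does not grow when one $\nu_j$ is raised by one.

*Exchanging two steps.* Suppose that steps with parameters $a$ and then $a'\neq a$ lead from a pair $0$ through a pair $1$ to a pair $2$. Suppose that the same steps in the opposite order lead from $0$ to $2$ through a pair $\bar1$. Use Lemma 5 to compute $R_0-R_2$ and $\delta Q_2$ in both ways:
$$Q_1P_0+Q_2P_1=Q_{\bar1}P_0+Q_2P_{\bar1},$$
$$Q_1-(a'+Q_2P_1)Q_2=Q_{\bar1}-(a+Q_2P_{\bar1})Q_2 .$$
Thus $(Q_1-Q_{\bar1})(1+Q_2P_0)=(a'-a)Q_2$, which is not identically zero. It follows that
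$$Q_{\bar1}=Q_1-\frac{(a'-a)Q_2}{1+Q_2P_0},\qquad P_{\bar1}=P_1+\frac{(a'-a)P_0}{1+Q_2P_0}.$$
So exchanging two adjacent steps does not enlarge the field. This proves invariance under permutations of $\nu$.

*Raising a parameter.* Append the pair $(f_{d+1},g_{d+1})=(-f_1/x,-xg_1)$ to the chain. This adds nothing to the field. The last two steps now have parameters $1$ and $\nu_1+2\ne1$.

Exchange these two steps and discard the pair $0$. The result is the chain of §4.1 for $(\nu_2,\dots,\nu_M,\nu_1+1)$. Hence $\mathbb F_{\nu+e_1}\subseteq\mathbb F_\nu$. This completes the proof of Theorem 3. ∎

## 5. The Toda-type recurrence

Let $\tau_n^\nu=\mathbb E\prod_j(1-h(x_j))$ for the unscaled Ginibre product, with $\tau_0^\nu=1$. Put $\nu^+=\nu+(1,\dots,1)$ and $\mathcal D=\sum_l\delta_l$.

**Proposition 7.** *For all $M$, $m$ and $n\ge1$,*
$$n\,\tau_{n+1}^{\nu}\tau_{n-1}^{\nu^+}=n\,\tau_n^\nu\tau_n^{\nu^+}+\tau_n^{\nu^+}\mathcal D\tau_n^\nu-\tau_n^\nu\,\mathcal D\tau_n^{\nu^+}.$$

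*Proof.* Put $w=x\omega$ and $F_j(t)=\int_0^\infty x^jw(e^tx)(1-h(x))\,dx/x$. Then
$$\partial_t^iF_j=e^{-jt}\int_0^\infty x^j(\delta^iw)(x)\big(1-h(e^{-t}x)\big)\frac{dx}x .$$
Let $\Delta_n$ be the Wronskian of $F_0,\dots,F_{n-1}$, and let $\Delta_n^+$ be that of $F_1,\dots,F_n$.

The weight for $\nu^+$ is $x\omega$. So by Andréief's identity, $\tau_n^\nu(e^ts)$ and $\tau_n^{\nu^+}(e^ts)$ are $\Delta_n$ and $\Delta_n^+$ divided by their values at $h=0$.

Jacobi's identity for Wronskians gives
$$\Delta_{n+1}\Delta_{n-1}^+=\Delta_n\partial_t\Delta_n^+-\Delta_n^+\partial_t\Delta_n .$$
At $h=0$ we have $F_j=W(j)e^{-jt}$, so the right side equals $-n\Delta_n\Delta_n^+$. Divide the general identity by this special case and set $t=0$. ∎
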